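\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dvh}{\operatorname{div}_h}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}_h}
\newcommand{\nh}{\nabla_h}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}

\title[Low Mach number limit of the primitive equations]{The low Mach number limit of the non-isentropic compressible primitive equations with ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertical velocity of the compressible primitive equations is one derivative rougher than the horizontal one. At low Mach number this loss is hard to recover, because sound waves imprint the temperature on the velocity. In this paper, we consider the non-isentropic system with vertical heat diffusion and without gravity, for ill-prepared data with temperature variations of order one. We prove existence on a time interval independent of the Mach number, and we decide whether the formal zero Mach number system is the true limit. It is the true limit over the whole plane, for localized temperature variations, and over the torus for well-prepared data. For ill-prepared data over the torus it is in general not, in contrast with the isentropic case: sound drives a mean flow of order one. When finitely many simple, non-resonant modes are excited, we prove convergence to a closed system that couples this flow to the waves.
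\end{abstract}

\maketitle

\section{Introduction}

The compressible primitive equations describe a thin layer of gas in hydrostatic balance. Such layers usually move much more slowly than sound, and it is customary to remove the sound waves by sending the Mach number to zero. For isentropic flows this second approximation has been justified, even when the waves carry as much energy as the flow itself.

The aim of this paper is to decide whether it remains valid when the temperature varies by order one. We study the system of Klein, Li, Liu, and Titi \cite{KLLT}, written with Mach number $\ep\in(0,1]$:
\begin{equation}\label{CPE}
\begin{cases}
\dt\rho+\dv(\rho u)=0,\\
\rho(\dt v+u\cdot\nabla v)+\dfrac{1}{\gamma\ep^2}\nh p=Lv,\\
\dz p=0,\qquad p=\rho\theta,\\
\dt p+v\cdot\nh p+\gamma p\dv u=\gamma\nu\dz^2\theta+\gamma(\gamma-1)\ep^2Q.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the temperature $\theta$, the pressure $p$, and the velocity $u=(v,w)$, whose horizontal part is $v$. The subscript $h$ refers to the horizontal variable $x=(x_1,x_2)$, and
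\begin{gather*}
Lv=\mu\Delta v+(\mu+\lambda)\nh\dvh v,\\
Q=\mu(\nh v+\nh^\top v):\nh v+\lambda(\dvh v)^2+\mu|\dz v|^2.
\end{gather*}
The constants satisfy $\gamma>1$, $\nu>0$, $\mu>0$, and $\mu+\lambda>0$. The gas fills $\D\times(0,1)$, where $\D=\T^2=(\R/2\pi\mathbb Z)^2$ or $\D=\R^2$, and $\dz\theta$, $\dz v$, $w$ vanish at $z=0,1$. We impose these conditions by reflection. Thus we work on $\Omega=\D\times(\R/2\mathbb Z)$, with $\rho,\theta,v$ even and $w$ odd in $z$.

For fixed $\ep$ and $\D=\T^2$, local well-posedness of \eqref{CPE} is proved in \cite{KLLT}. Z\"ochling \cite{Z} constructed global solutions near equilibrium for a heat-conducting model with gravity. The low Mach number limit of the isentropic primitive equations is due to Liu and Titi, for well-prepared \cite{LT1} and ill-prepared \cite{LT2} data. Mu \cite{Mu} included gravity, and Lin and Liu \cite{LL} treated a combined hydrostatic and incompressible limit for isothermal flow. In these works the limit is the formal one. The non-isentropic limit is not studied in \cite{KLLT}, whose authors remark that it might be quite different. We know of no result on it, even for well-prepared data.

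Without the hydrostatic approximation, uniform bounds for ill-prepared non-isentropic flows, and convergence in the whole space, were proved by M\'etivier and Schochet \cite{MS1} for the Euler equations and by Alazard \cite{Al} for the Navier--Stokes--Fourier equations. See \cite{GJJO} and its references for domains with boundary. On the torus, Bresch, Desjardins, Grenier, and Lin \cite{BDGL} found formally that sound acts on the limit flow; see \cite{MS2} for rigorous averaging results. In thin heated channels this effect is called baroclinic acoustic streaming. Formal models for it were derived by Chini, Malecha, and Dreeben \cite{CMD} and by Michel and Chini \cite{MC}.

Our starting point is the key idea of \cite{KLLT}. Since $p$ does not depend on $z$, the vertical mean of the energy equation governs $p$, while its fluctuation determines $w$. The continuity equation then becomes parabolic in $z$. Write $\bar f$ for the mean of $f$ over a period in $z$, and set
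\[
\tilde f=f-\bar f,\qquad \dz^{-1}f=\int_0^z\tilde f\,dz'.
\]
Introduce
\[
\sigma=\frac1\rho,\qquad p=e^{\gamma\ep q},\qquad a=\sigma e^{\ep q},\qquad d=\dvh\bar v,\qquad S=\frac{(\gamma-1)Q}{p}.
\]
Here $a$ is the potential temperature, and $\theta=\sigma p$. The last equation of \eqref{CPE} reads
$\ep(\dt q+v\cdot\nh q)+\dv u=\nu\dz^2\sigma+\ep^2S$. Splitting it as described, we find that \eqref{CPE} is equivalent to
\begin{align}
&\dt v+\ep^{-1}\theta\nh q=\sigma Lv-u\cdot\nabla v,\label{EQv}\\
&\dt q+\ep^{-1}d=-\bar v\cdot\nh q+\ep\bar S,\label{EQq}\\
&\dt a+u\cdot\nabla a=\nu\sigma\dz^2a+\ep^2aS,\label{EQa}\\
&w=\nu\dz\sigma-\dz^{-1}\big(\dvh v+\ep v\cdot\nh q-\ep^2S\big).\label{EQw}
\end{align}
The limit equations will be
\begin{equation}\label{LIM}
\begin{cases}
\dt\sigma+u\cdot\nabla\sigma=\nu\sigma\dz^2\sigma,\\
\sigma^{-1}(\dt v+u\cdot\nabla v)+\nh\pi+\sigma\nh K=Lv,\\
\dvh\bar v=0,\qquad w=\nu\dz\sigma-\dz^{-1}\dvh v,
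\end{cases}
\end{equation}
with $\pi$ and $K$ independent of $z$. The \emph{formal limit} is \eqref{LIM} with $K=0$. If $\sigma$ is constant, the force $\sigma\nh K$ is absorbed by the pressure.

We fix some notation. The measure on $\Omega$ is normalized so that $\int_\Omega f=\int_\D\bar f$. The norms of $L^2$ and $H^k$ are $\|\cdot\|$ and $\|\cdot\|_k$, and $H^\infty=\bigcap_kH^k$. The closure of $\nh H^1(\D)$ in $L^2$ is denoted by $\mathcal G$. A \emph{strong solution} of \eqref{LIM} satisfies $\inf\sigma>0$ and
\[
\sigma-1\in L^\infty_tH^4,\quad v,K\in L^\infty_tH^3,\quad \dt v\in L^\infty_tH^1,\quad\nh\pi\in L^\infty_t\mathcal G.
\]
For a positive function $b$ on $\D$, let $A_b=-\dvh(b\nh\,\cdot\,)$. A \emph{mode} of $b$ is a triple $(\omega,\phi,e)$ with
\[
\omega>0,\qquad A_b\phi=\omega^2\phi,\qquad\|\phi\|=1,\qquad e=\omega^{-1}\nh\phi.
\]
We call $\omega$ a \emph{frequency} of $b$. The mode is \emph{simple} if $\omega^2$ is a simple eigenvalue.

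The initial data satisfy $(\sigma_0^\ep-1,v_0^\ep,q_0^\ep)\in H^\infty$. They are even in $z$, $q_0^\ep$ is independent of $z$, and for some constant $M_0$ of arbitrary size,
\begin{equation}\label{DATA}
\sigma_0^\ep\ge M_0^{-1},\qquad\|\sigma_0^\ep-1\|_4+\sum_{j=0}^2\ep^j\|(v_0^\ep,q_0^\ep)\|_{3+j}\le M_0.
\end{equation}

\begin{theorem}\label{T1}
There are positive constants $T_0,\ep_0,C_0$, depending only on $M_0,\gamma,\nu,\mu,\lambda$, with the following property. For $\ep\le\ep_0$, system \eqref{EQv}--\eqref{EQw} has a unique solution with these data such that $(\sigma^\ep-1,v^\ep,q^\ep)\in C^1([0,T_0];H^\infty)$. It satisfies $\sigma^\ep\ge C_0^{-1}$ and
\begin{multline*}
\sup_{[0,T_0]}\Big(\|\sigma^\ep-1\|_4^2+\sum_{j=0}^2\ep^{2j}\|(v^\ep,q^\ep)\|_{3+j}^2\Big)\\
+\int_0^{T_0}\Big(\|\dz\sigma^\ep\|_4^2+\sum_{j=0}^2\ep^{2j}\|v^\ep\|_{4+j}^2\Big)dt\le C_0.
\end{multline*}
\end{theorem}

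In the next three theorems we also assume that $(\sigma_0^\ep-\sigma_0,v_0^\ep-v_0,q_0^\ep-q_0)\to0$ in $L^2$. The data are \emph{well-prepared} if $\nh q_0=0$ and $\dvh\bar v_0=0$, and \emph{ill-prepared} otherwise. Let $g_0\in\mathcal G$ solve $\dvh(\bar\sigma_0g_0)=\dvh\bar v_0$.

\begin{theorem}\label{T2}
Every sequence $\ep\to0$ has a subsequence along which
\begin{equation}\label{CONV}
\sigma^\ep\to\sigma\ \text{ in }C([0,T_0];H^3_{\rm loc}),\qquad v^\ep\overset{*}{\rightharpoonup}v\ \text{ in }L^\infty(0,T_0;H^3).
\end{equation}
The limit is a strong solution of \eqref{LIM} with initial data $(\sigma_0,v_0-\sigma_0g_0)$. For almost every $t$,
\begin{equation}\label{K}
K(\cdot,t)=\frac12\sum_jI_j|e_j|^2,
\end{equation}
where $I_j\ge0$ and the $(\omega_j,\phi_j,e_j)$ are orthogonal modes of $\bar\sigma(\cdot,t)$.

If $\D=\R^2$ and $|\sigma_0-1|\le C(1+|x|)^{-5}$, then $K=0$. In this case the whole family converges to the unique strong solution of the formal limit, and $v^\ep\to v$ in $L^2(0,T_0;H^2_{\rm loc})$.
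\end{theorem}

Now let $\D=\T^2$. Choose modes $(\omega_j^0,\phi_j^0,e_j^0)$ of $\bar\sigma_0$ such that the $\phi_j^0$ form an orthonormal basis of the functions with zero mean, and put
\[
I_j^0=\frac12\Big(\int q_0\phi_j^0\Big)^2+\frac12\Big(\int\bar v_0\cdot e_j^0\Big)^2,\qquad K_0=\frac12\sum_jI_j^0|e_j^0|^2.
\]
A mode is \emph{excited} if $I_j^0>0$. The data are well-prepared exactly when no mode is excited.

\begin{theorem}\label{T3}
Let $\D=\T^2$. Suppose that finitely many modes are excited, and label them $j=1,\dots,J$, where $J\ge0$. Assume that they are simple, and that none of the numbers $|\omega_j^0\pm\omega_k^0|$, $1\le j,k\le J$, is a frequency of $\bar\sigma_0$.

Then there is $T_*\in(0,T_0]$, with $T_*=T_0$ if $J=0$, such that the whole family converges on $[0,T_*]$ in the sense of \eqref{CONV}. The limit is the unique strong solution of the closed system formed by \eqref{LIM}, by \eqref{K} with $1\le j\le J$, and by
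\begin{equation}\label{AMP}
\frac{dI_j}{dt}=I_j\int_\Omega\Big(\sigma e_j\cdot L(\sigma e_j)+\frac12\sigma v\cdot\nh|e_j|^2\Big),\qquad I_j(0)=I_j^0.
\end{equation}
Here $(\omega_j,\phi_j,e_j)$ is the mode of $\bar\sigma(\cdot,t)$ that continues the $j$-th initial mode. Moreover, there are bounded functions $\beta_j^\ep(t)$ such that
\[
v^\ep-v-\sigma\sum_{j=1}^J\beta_j^\ep e_j\to0\quad\text{in }C([0,T_*];H^2).
\]
\end{theorem}

The case $J=0$ justifies the formal limit for all well-prepared data. The next result is a converse.

\begin{theorem}\label{T4}
Let $\D=\T^2$, and assume that $\sigma_0(x,\cdot)$ is non-constant for every $x$. Suppose that the data are ill-prepared and that one of the following holds:
\begin{itemize}
\item[(i)] $\sigma_0^\ep$ and $q_0^\ep$ are even, and $v_0^\ep$ is odd, under $x\mapsto-x$;
\item[(ii)] all excited modes are simple, and $K_0$ is not constant.
\end{itemize}
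Then no limit in Theorem \ref{T2} solves the formal limit system on any interval $(0,t_1)$.
\end{theorem}

For example, take $\sigma_0=2+\cos\pi z$, $v_0=0$, and $q_0=\cos x_1$. The formal limit has $v\equiv0$, but by (i) every true limit has $v\not\equiv0$. Condition (ii) holds for a single simple mode, since $e_j^0$ vanishes where $\phi_j^0$ is largest. As $K_0$ is a continuous quadratic function of $(v_0,q_0)$, condition (ii) holds on an open dense set of $(v_0,q_0)$ whenever all modes of $\bar\sigma_0$ are simple.

Theorem \ref{T3} is a rigorous counterpart, for unforced waves between insulated stress-free walls, of the models in \cite{CMD,MC}. To see that it applies with $J=1$, let $\bar\sigma_0=1+s\cos2x_1$ with $s>0$ small. First-order perturbation theory gives a simple eigenvalue $\omega^2=1-s/2+O(s^2)$, while the eigenvalues near $4$ equal $4+O(s^2)$. Hence $2\omega$ is not a frequency.

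All our results are local in time. For periodic data outside the scope of Theorem \ref{T3}, we obtain \eqref{LIM} and \eqref{K}, but neither closed equations for the $I_j$ nor uniqueness of the limit.

We describe the two difficulties in Theorem \ref{T1}. First, derivatives do not commute with the singular term $\ep^{-1}\theta\nh q$. As in \cite{MS1}, we differentiate with operators built from the acoustic operator. Because $\theta$ depends on $z$, viscosity couples the fast and slow parts of $v$ at top order. We choose the weights of these parts so that their dissipation recombines into a coercive expression. The $\ep$-weighted norms are in the spirit of \cite{Al}.

Second, $w$ contains $\dz^{-1}\dvh v$. In \cite{KLLT} this loss is compensated by taking $v$ smoother than $\sigma$. Here $v$ contains an oscillating part $\theta g$ of size one, with $g\in\mathcal G$, and we have to take $\sigma$ smoother than $v$. To close the estimates, we apply the splitting of \cite{KLLT} a second time, to the momentum equation. Its fluctuation contains no pressure, and it shows that the rough part of $w$ is the time derivative of a smoother function. This step is reminiscent of the effective viscous flux \cite{Hoff}. The time derivative is then removed by a good unknown of Alinhac's type \cite{Alin}.

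In passing to the limit we use the local method of Lions and Masmoudi \cite{LM} and a variant of the defect measure argument of \cite{MS1}.

Section \ref{S2} contains the $\ep$-independent estimates. The four theorems are proved in Section \ref{S3}. Smooth solutions for fixed $\ep$ are constructed in the Appendix.

\section{The system at small Mach number}\label{S2}

\subsection{Some calculus inequalities}
We use the standard Moser inequalities: for $|\alpha|=k\ge1$,
\begin{align}
\|fg\|_k&\le C\big(\|f\|_{L^\infty}\|g\|_k+\|g\|_{L^\infty}\|\nabla f\|_{k-1}\big),\label{PROD}\\
\|[\partial^\alpha,f]g\|&\le C\big(\|\nabla f\|_{L^\infty}\|g\|_{k-1}+\|g\|_{L^\infty}\|\nabla f\|_{k-1}\big).\label{COM}
\end{align}
Also, $\|F(f)\|_k\le C(\|f\|_{L^\infty})\|f\|_k$ if $F$ is smooth and $F(0)=0$. Since $H^2\subset L^\infty$, the right side of \eqref{COM} is at most $C\|\nabla f\|_{k-1}\|g\|_{k-1}$ when $k\ge3$. In particular,
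\begin{equation}\label{COM3}
\|[\partial^\alpha,f]g\|_j\le C\|\nabla f\|_{j+2}\|g\|_{j+2},\qquad|\alpha|=3,\quad j=0,1.
\end{equation}
The operator $\dz^{-1}$ is bounded on every $H^k$.

\begin{proposition}\label{PG}
Let $k,\sigma\in W^{1,\infty}$ and $k\sigma\ge c_0>0$. Then
\[
\int k\,\nabla Y:\nabla(\sigma LY+R)\le-\frac{\mu c_0}{2}\|\nabla^2Y\|^2+C\big(\|\nabla Y\|^2+\|R\|^2\big),
\]
where $C$ depends on $c_0,\mu,\lambda$ and the $W^{1,\infty}$ norms of $k,\sigma$.
\end{proposition}

\begin{proof}
The left side equals $-\int(k\Delta Y+\nabla k\cdot\nabla Y)\cdot(\sigma LY+R)$. Two more integrations by parts give
\[
\int k\sigma\,\Delta Y\cdot\nh\dvh Y=\int k\sigma|\nabla\dvh Y|^2+O(\|\nabla Y\|\|\nabla^2Y\|).
\]
Now use $\|\Delta Y\|=\|\nabla^2Y\|$ and Young's inequality.
\end{proof}

Given $\theta$, write $b=\bar\theta$ and $A=A_b$. For a horizontal vector field $v$, define
\begin{gather*}
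P_1v=A\dvh\bar v,\qquad P_2v=b^2\Delta\curl\frac{\bar v}{b},\\
P_3v=\Big(\frac{b^3}{\theta}\Big)^{1/2}\nabla\Delta\Big(v-\frac\theta b\bar v\Big),
\end{gather*}
and set $\mathcal B(v,f)=\sum_{i=1}^3\int P_iv\cdot P_if$. Both $P_2$ and $P_3$ annihilate $\theta\nh q$ when $\dz q=0$, and $P_1(\theta\nh q)=-A^2q$. Therefore
\begin{equation}\label{SKEW}
\mathcal B(v,\theta\nh q)+\int b\,\nh Aq\cdot\nh A\dvh\bar v=0.
\end{equation}

\begin{proposition}\label{PB}
For $k=3,4$, let $C_k$ denote constants depending only on $\|\theta-1\|_k$ and $\inf\theta>0$. Then $|\mathcal B(v,f)|\le C_3\|v\|_3\|f\|_3$, and
\begin{equation}\label{PRINC}
\Big|\mathcal B(v,f)-\int\frac{b^3}{\theta}\nabla\Delta v:\nabla\Delta f\Big|\le C_4\|v\|_3\|f\|_2.
\end{equation}
Moreover, the energy
\[
\mathcal E=\mathcal B(v,v)+\int\Big(b|\nh Aq|^2+\frac{|v|^2}{\theta}+q^2\Big)
\]
satisfies $C_3^{-1}\mathcal E\le\|(v,q)\|_3^2\le C_3\mathcal E$.
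\end{proposition}

\begin{proof}
Write $P_i=P_i^0+R_i$, where
\begin{gather*}
P_1^0v=-b\Delta\dvh\bar v,\qquad P_2^0v=b\Delta\curl\bar v,\\
P_3^0v=\Big(\frac{b^3}\theta\Big)^{1/2}\Big(\nabla\Delta v-\frac\theta b\nabla\Delta\bar v\Big).
\end{gather*}
By \eqref{PROD} and \eqref{COM3}, $\|R_iv\|_j\le C_{3+j}\|v\|_{2+j}$ for $j=0,1$. Hence
\[
\Big|\int\big(P_iv\cdot P_if-P_i^0v\cdot P_i^0f\big)\Big|\le\|P_iv\|\|R_if\|+\|R_iv\|_1\|P_i^0f\|_{-1},
\]
which is at most $C_4\|v\|_3\|f\|_2$. Put $Y=\Delta\bar v$ and $Y'=\Delta\bar f$. Averaging in $z$ gives
\begin{multline*}
\sum_i\int P_i^0v\cdot P_i^0f=\int\frac{b^3}\theta\nabla\Delta v:\nabla\Delta f\\
+\int b^2\big(\dvh Y\dvh Y'+\curl Y\curl Y'-\nh Y:\nh Y'\big).
\end{multline*}
The last bracket equals $\dvh(Y'\dvh Y-Y'\cdot\nh Y)$. So the last integral is bounded by $C_3\|\nabla Y\|\|Y'\|$, and \eqref{PRINC} follows.

When $f=v$, only the bound for $\|R_iv\|$ is needed, so \eqref{PRINC} holds with $C_3$. Also $\|\nh Aq+b\nh\Delta q\|\le C_3\|q\|_2$. Interpolating $H^2$ between $L^2$ and $H^3$ gives the last assertion.
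\end{proof}

\subsection{Local well-posedness for fixed $\ep$}
The following smooth version of the theorem of \cite{KLLT} is proved in the Appendix.

\begin{proposition}\label{PLOC}
Fix $\ep\in(0,1]$. For data as in \eqref{DATA}, system \eqref{EQv}--\eqref{EQw} has a unique maximal solution with $(a-1,v,q)\in C^1([0,T_{\max});H^\infty)$ and $a>0$. If $T_{\max}<\infty$, then $\|a-1\|_4+\|(v,q)\|_5+\|1/a\|_{L^\infty}$ is unbounded on $[0,T_{\max})$.
\end{proposition}

\subsection{$\ep$-independent conditional energy estimates}
Throughout this subsection, $T<\min\{1,T_{\max}\}$. We assume, for some $N\ge1$, that $a\ge1/N$ on $[0,T]$ and
\begin{multline}\label{HYP}
\mathcal N(T):=\sup_{[0,T]}\Big(\|a-1\|_4^2+\sum_{j=0}^2\ep^{2j}\|(v,q)\|_{3+j}^2\Big)\\
+\int_0^T\Big(\|\dz a\|_4^2+\sum_{j=0}^2\ep^{2j}\|v\|_{4+j}^2\Big)dt\le N.
\end{multline}
The constants $c,C$ depend only on $M_0,\gamma,\nu,\mu,\lambda$, while $C_N$ may also depend on $N$. The letter $h$ stands for any nonnegative function of $t$ with $\int_0^Th^2dt\le C_N$. Thus $C_N$ and $C_Nh$ are again of the form $h$, and
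\[
\int_0^Th\,dt\le C_N\sqrt T.
\]
We call $T$ and $\ep$ \emph{small} if they lie below positive thresholds that depend only on $N,M_0,\gamma,\nu,\mu,\lambda$.

\begin{proposition}\label{P0}
On $[0,T]$ we have
\begin{gather}
\|(\sigma-1,\theta-1,\rho-1)\|_4+\|(w,\dv u,\dt\sigma,\dt\theta)\|_2\le C_N,\label{B1}\\
\|\dz\sigma\|_4+\|(w,\,u\cdot\nabla v)\|_3+\|\dt(a,\sigma,\theta,\rho)\|_3\le h,\label{B2}\\
\ep^j\|S\|_{2+j}\le C_N,\quad\ep^j\|S\|_{3+j}\le h,\quad\ep^j\|u\cdot\nabla v\|_{2+j}\le C_N+\ep^2h,\label{B3}
\end{gather}
for $j=0,1,2$. If $T$ is small, then also
\begin{equation}\label{B4}
\|(a-1,\sigma-1,\theta-1)\|_3\le C,\qquad a,\sigma,\theta\ge c.
\end{equation}
\end{proposition}

\begin{proof}
The functions $\sigma,\theta,\rho,p$ are smooth functions of $(a,\ep q)$, and $\|\ep q\|_4^2\le N$. This gives the $H^4$ bounds in \eqref{B1}. It also gives the bound for $\dz\sigma=e^{-\ep q}\dz a$. Since $(v,q)$ is bounded in $W^{1,\infty}$, inequality \eqref{PROD} yields
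\[
\|S\|_k\le C_N(\|v\|_{k+1}+\ep\|q\|_k),\qquad\|v\cdot\nh q\|_k\le C_N(\|v\|_k+\|q\|_{k+1}).
\]
The bounds for $S$ follow, and so does $\ep\|v\cdot\nh q\|_3+\ep^2\|v\cdot\nh q\|_4\le C_N$.

From \eqref{EQw}, \eqref{EQq}, and \eqref{EQa} we now obtain, for $k=2,3$,
\begin{gather*}
\|w\|_k\le C_N(1+\|v\|_{k+1}),\qquad\ep^2\|w\|_4\le C_N+\ep^2h,\\
\|(\ep\dt q,\dt a)\|_k\le C_N(1+\|v\|_{k+1}+\|\dz a\|_{k+1}).
\end{gather*}
Furthermore $\|u\cdot\nabla v\|_k\le C_N(\|u\|_k+\|v\|_{k+1})$ for $k\le4$, and
\begin{equation}\label{DIV}
\dv u=d+\nu\dz^2\sigma-\ep\tilde v\cdot\nh q+\ep^2\tilde S.
\end{equation}
This proves \eqref{B1}--\eqref{B3}. By \eqref{B2}, $(a,\sigma,\theta)$ moves by at most $C_N\sqrt T$ in $H^3$, which gives \eqref{B4}.
\end{proof}

\begin{proposition}\label{P1}
If $T$ is small, then
\[
\sup_{[0,T]}\|(v,q)\|_3^2+\int_0^T\|v\|_4^2\,dt\le C.
\]
\end{proposition}

\begin{proof}
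Differentiate $\mathcal E$ in time and use \eqref{EQv} and \eqref{EQq}. The terms of order $\ep^{-1}$ cancel, by \eqref{SKEW} and by $\int(v\cdot\nh q+qd)=0$. The remaining contributions of $\int(|v|^2/\theta+q^2)$ are at most $C_N$.

The terms in which $\dt$ falls on $\theta$ or $b$ are bounded by $C_N\|\dt\theta\|_3\le h$. Those containing $u\cdot\nabla v$ or $\bar S$ are bounded by $C_N\|(u\cdot\nabla v,S)\|_3\le h$. By \eqref{COM3},
\[
\|\nh A(\bar v\cdot\nh q)-\bar v\cdot\nh(\nh Aq)\|\le C_N.
\]
After an integration by parts, the transport term in \eqref{EQq} therefore contributes at most $C_N$.

It remains to treat $\mathcal B(v,\sigma Lv)$. Since $\|\sigma Lv\|_2\le h$, estimate \eqref{PRINC} gives
\[
\mathcal B(v,\sigma Lv)\le\int\frac{b^3}{\theta}\nabla\Delta v:\nabla\big(\sigma L\Delta v+[\Delta,\sigma]Lv\big)+h.
\]
Here $\|[\Delta,\sigma]Lv\|\le C_N$. Proposition \ref{PG} and \eqref{B4} now yield $\mathcal E'+c\|v\|_4^2\le h$. By \eqref{B4}, the constants $C_3$ of Proposition \ref{PB} do not depend on $N$. Integration in time completes the proof.
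\end{proof}

\begin{proposition}\label{P2}
If $T$ and $\ep$ are small, then for $j=1,2$,
\[
\ep^{2j}\sup_{[0,T]}\|(v,q)\|_{3+j}^2+\ep^{2j}\int_0^T\|v\|_{4+j}^2\,dt\le C.
\]
Moreover,
\begin{equation}\label{GAIN}
\ep\|q\|_5\le h.
\end{equation}
\end{proposition}

\begin{proof}
Let $|\alpha|=2+j$, $Y=\partial^\alpha v$, and $y=\partial^\alpha q$. Then
\begin{equation}\label{EQY}
\dt Y+\ep^{-1}\theta\nh y=\sigma LY+R,
\end{equation}
where
\[
R=-\ep^{-1}[\partial^\alpha,\theta]\nh q+[\partial^\alpha,\sigma]Lv-\partial^\alpha(u\cdot\nabla v).
\]
At most four derivatives fall on $\theta$ and $\sigma$. Thus \eqref{COM} and \eqref{B3} give
\[
\ep^j\|R\|\le C_N\big(\ep^{j-1}\|q\|_{2+j}+\ep^j\|v\|_{3+j}\big)+\ep^j\|u\cdot\nabla v\|_{2+j}\le C_N+\ep^2h.
\]

Differentiate $\mathcal E_\alpha=\frac12\ep^{2j}\int(\theta^{-1}|\nabla Y|^2+|\nabla y|^2)$ in time. The singular terms add up to
\[
-\ep^{2j-1}\int\theta^{-1}(\nabla\theta\cdot\nabla Y)\cdot\nh y\le C_N\big(\ep^{j-1}\|v\|_{3+j}\big)\big(\ep^j\|q\|_{3+j}\big)\le h.
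\]
The terms containing $\dt\theta$, $\bar v\cdot\nh q$, or $\bar S$ are at most $h$, by \eqref{B1}, \eqref{COM}, and \eqref{B3}. Proposition \ref{PG} with $k=\theta^{-1}$ therefore gives
\[
\mathcal E_\alpha'+c\,\ep^{2j}\|\nabla^2Y\|^2\le h+\ep^4h^2.
\]
The integral of the right side is at most $C_N(\sqrt T+\ep^4)$. Summing over $\alpha$ and using Proposition \ref{P1} proves the first assertion.

For the second, take $j=2$ and multiply \eqref{EQY} by $\ep^3\nh y$. This gives
\begin{multline*}
\ep^2\int b|\nh y|^2=-\ep^3\frac{d}{dt}\int\bar Y\cdot\nh y-\ep^3\int\dvh\bar Y\,\dt y\\
+\ep^3\int(\sigma LY+R)\cdot\nh y.
\end{multline*}
We have $\ep^3\|Y\|\|\nh y\|\le C_N$ and $\ep\|\nabla Y\|+\ep^2\|\sigma LY+R\|\le h$. By \eqref{EQq}, $\ep^2\|\dt y\|\le C\ep\|v\|_5+C_N\le h$. Integrate in time and absorb the last term to obtain $\ep^2\int_0^T\|\nh y\|^2dt\le C_N$.
\end{proof}

The preceding bounds place $w$ only in $L^2_tH^3$, whereas a direct $H^4$ estimate of $a$ would need $w\in L^1_tH^4$. The next proposition supplies a substitute.

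\begin{proposition}\label{P3}
If $T$ and $\ep$ are small, there is a function $\xi$ such that
\[
\|(\xi,\dz\xi)\|_4\le C,\qquad\|\xi\|_5+\|w-\dt\xi\|_4\le h.
\]
\end{proposition}

\begin{proof}
Write the momentum equation as
\[
\dt(\rho v)+F+\frac{1}{\gamma\ep^2}\nh p=Lv,\qquad F=\rho u\cdot\nabla v-v\,\dt\rho.
\]
By \eqref{B2}, $\|F\|_3\le h$. Take the vertical fluctuation, which removes the pressure, and apply $\dvh$. With $\Lambda=\mu\dz^2+(2\mu+\lambda)\Delta_h$ we get
\[
\Lambda\dvh\tilde v=\dt\dvh\widetilde{\rho v}+\dvh\tilde F.
\]
On functions with zero vertical mean, $\Lambda$ is an isomorphism from $H^{k+2}$ onto $H^k$, for both choices of $\D$. Set
\[
\xi=-\dz^{-1}\Lambda^{-1}\dvh\widetilde{\rho v}.
\]
Then $\|(\xi,\dz\xi)\|_{k+1}\le C\|\rho v\|_k$. For $k=3$ this is at most $C$, by \eqref{B4} and Proposition \ref{P1}. For $k=4$ it is at most $h$. Finally, \eqref{EQw} becomes
\[
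w-\dt\xi=\nu\dz\sigma-\dz^{-1}\big(\Lambda^{-1}\dvh\tilde F+\ep v\cdot\nh q-\ep^2S\big).
\]
Each term is bounded by $h$ in $H^4$, by \eqref{B2}, \eqref{B3}, and \eqref{GAIN}.
\end{proof}

\begin{proposition}\label{P4}
If $T$ and $\ep$ are small, then
\[
\sup_{[0,T]}\|a-1\|_4^2+\int_0^T\|\dz a\|_4^2\,dt\le C.
\]
\end{proposition}

\begin{proof}
Let $|\alpha|=4$. In this proof, $O(h)$ denotes a function whose $L^2$ norm is at most $h$. In $\partial^\alpha(u\cdot\nabla a)$, the terms with one, two, or three derivatives on $u$ are bounded in $L^2$ by $C\|\nabla u\|_2\|\nabla^2a\|_2\le h$. The term $\partial^\alpha v\cdot\nh a$ is also $O(h)$. By Proposition \ref{P3},
\[
\partial^\alpha(u\cdot\nabla a)=u\cdot\nabla\partial^\alpha a+\dz a\,\dt\partial^\alpha\xi+O(h).
\]
By \eqref{COM} and \eqref{B3},
\[
\partial^\alpha(\nu\sigma\dz^2a+\ep^2aS)=\nu\dz(\sigma\dz\partial^\alpha a)+O(h).
\]

Introduce $Z=\partial^\alpha a+\dz a\,\partial^\alpha\xi$. We have $\|\dt\dz a\|_{L^\infty}\le C\|\dt a\|_3\le h$ and $\|\xi\|_5\le h$. Hence $\dt\dz a\,\partial^\alpha\xi$ and $u\cdot\nabla(\dz a\,\partial^\alpha\xi)$ are $O(h)$, and \eqref{EQa} gives
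\[
\dt Z+u\cdot\nabla Z=\nu\dz(\sigma\dz\partial^\alpha a)+O(h).
\]
Note that $\|Z\|+\|\dz Z-\dz\partial^\alpha a\|+\|\dv u\|_{L^\infty}\le C_N$. Multiplying by $Z$, we obtain
\[
\frac{d}{dt}\|Z\|^2+c\|\dz\partial^\alpha a\|^2\le h.
\]
By \eqref{B4} and Proposition \ref{P3}, $\|Z-\partial^\alpha a\|\le C$, with $C$ independent of $N$. Integration in time proves the claim.
\end{proof}

\section{Proofs of the main results}\label{S3}

\subsection{Uniform existence}
\begin{proof}[Proof of Theorem \ref{T1}]
By Propositions \ref{P0}--\ref{P4}, there is a constant $C_*\ge1$, independent of $N$, with the following property. If $a\ge1/N$ and \eqref{HYP} hold, and $T$ and $\ep$ are small, then $a\ge1/C_*$ and $\mathcal N(T)\le C_*$. We may assume that these two bounds also hold at $T=0$.

Take $N=2C_*$, and let $T_0<1$ and $\ep_0$ be the corresponding thresholds. By continuity in $T$, the improved bounds hold for all $T<\min\{T_0,T_{\max}\}$. Proposition \ref{PLOC} then gives $T_{\max}>T_0$. The bounds for $\sigma$ follow from Proposition \ref{P0}.
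\end{proof}

\subsection{Uniqueness for the limit system}
We first recall how modes depend on $b$. Let $\D=\T^2$, and fix finitely many simple modes of $b_0=\bar\sigma_0$. By the min--max principle, the ratio of the $n$-th positive eigenvalues of $A_b$ and $A_{b_0}$ lies between $\inf b/b_0$ and $\sup b/b_0$. So there is a closed ball $\mathcal O\subset L^\infty$, centered at $b_0$, on which the chosen eigenvalues stay uniformly separated from the rest of the spectrum. If the non-resonance condition of Theorem \ref{T3} holds at $b_0$, we choose $\mathcal O$ so that it holds uniformly on $\mathcal O$.

By the implicit function theorem, $(\omega_j,\phi_j)\in\R\times H^1$ is a smooth function of $b\in\mathcal O$. Its derivative in a direction $\delta b$ is given by
\begin{gather*}
\delta(\omega_j^2)=\int\delta b\,|\nh\phi_j|^2,\qquad\int\phi_j\,\delta\phi_j=0,\\
(A_b-\omega_j^2)\delta\phi_j=\dvh(\delta b\,\nh\phi_j)+\delta(\omega_j^2)\phi_j.
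\end{gather*}
If $b$ also lies in a fixed ball of $H^4$, elliptic regularity gives $\|\phi_j\|_5\le C$. Hence
\begin{equation}\label{LIP}
|\delta\omega_j|+\|\delta\phi_j\|+\|\delta e_j\|\le C\|\delta b\|.
\end{equation}
By convexity, the same bound holds for finite differences.

\begin{proposition}\label{PU}
A strong solution of the formal limit is determined by its initial data. On $\T^2$, the same is true for \eqref{LIM}, \eqref{K}, \eqref{AMP}, as long as $\bar\sigma\in\mathcal O$.
\end{proposition}

\begin{proof}
Let $\delta$ denote the difference of two solutions, labelled $1$ and $2$. Put
\[
X=\|(\delta\sigma,\delta v)\|+\sum_j|\delta I_j|,\qquad Y=\|(\dz\delta\sigma,\nabla\delta v)\|.
\]
Then $\|\delta w\|\le CY$. By \eqref{LIP}, $\|\delta K\|\le CX$. In \eqref{AMP} we can integrate by parts so that no derivative falls on a difference. This gives $|\frac d{dt}\delta I_j|\le CX$. With $\rho_i=1/\sigma_i$,
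\begin{align*}
(\dt+u_1\cdot\nabla)\delta\sigma-\nu\sigma_1\dz^2\delta\sigma&=\nu\,\delta\sigma\,\dz^2\sigma_2-\delta u\cdot\nabla\sigma_2,\\
\rho_1(\dt+u_1\cdot\nabla)\delta v-L\delta v+\nh\delta\pi&=-\rho_1\delta u\cdot\nabla v_2-\delta\rho\,(\dt+u_2\cdot\nabla)v_2\\
&\quad-\delta\sigma\,\nh K_2-\sigma_1\nh\delta K.
\end{align*}
Test these equations with $\delta\sigma$ and $\delta v$. The pressure drops out, because $\dvh\overline{\delta v}=0$. We integrate the term with $\nh\delta K$ by parts. The term with $\delta\rho$ is at most $C\|\delta\sigma\|\|\delta v\|_1$, because $(\dt+u_2\cdot\nabla)v_2$ is bounded in $L^3$. All other coefficients are bounded. Therefore
\[
\frac d{dt}\Big(\|\delta\sigma\|^2+\int\rho_1|\delta v|^2+\sum_j|\delta I_j|^2\Big)+cY^2\le CX(X+Y).
\]
The Young and Gr\"onwall inequalities give $X=0$.
\end{proof}

\subsection{The limit equations}
For a field $f$ on $\Omega$, let $G^\ep f\in\mathcal G$ be the Lax--Milgram solution of $\dvh(b^\ep G^\ep f)=\dvh\bar f$, where $b^\ep=\overline{\theta^\ep}$. Elliptic regularity gives $\|G^\ep f\|_k\le C\|f\|_k$ for $0\le k\le3$. Decompose
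\[
v^\ep=V^\ep+\theta^\ep g^\ep,\qquad g^\ep=G^\ep v^\ep.
\]
Then $\dvh\overline{V^\ep}=0$ and $d^\ep=\dvh(b^\ep g^\ep)$. Both $V^\ep$ and $g^\ep$ are bounded in $L^\infty_tH^3$. Differentiating in time and using \eqref{EQv}, we find
\begin{equation}\label{SPLIT}
\dt g^\ep+\ep^{-1}\nh q^\ep=G^\ep f^\ep,\qquad\dt V^\ep=f^\ep-\theta^\ep G^\ep f^\ep,
\end{equation}
where $f^\ep=\sigma^\ep Lv^\ep-u^\ep\cdot\nabla v^\ep-g^\ep\dt\theta^\ep$ is bounded in $L^\infty_tH^1$. In particular,
\begin{equation}\label{WAVE}
\ep\dt g^\ep=-\nh q^\ep+O(\ep),\qquad\ep\dt q^\ep=-d^\ep+O(\ep)\qquad\text{in }L^\infty_tH^1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: compactness.} By \eqref{B1}, \eqref{SPLIT}, and the Arzel\`a--Ascoli theorem, along a subsequence,
\begin{equation}\label{STRONG}
\sigma^\ep,\theta^\ep\to\sigma\ \text{ in }C_tH^3_{\rm loc},\qquad V^\ep\to v\ \text{ in }C_tH^2_{\rm loc}.
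\end{equation}
Here we used that $\theta^\ep-\sigma^\ep=O(\ep)$ in $L^\infty_tH^3$. We may also assume that $\frac12|g^\ep|^2\overset*\rightharpoonup K$ in $L^\infty_tH^3$.

By \eqref{WAVE}, $d^\ep\to0$ in distributions. Thus any weak limit $g\in\mathcal G$ of $g^\ep$ solves $\dvh(\bar\sigma g)=0$, and so it vanishes. This proves \eqref{CONV}. The first and last lines of \eqref{LIM} follow from \eqref{EQa} and \eqref{EQw}. Since $b^\ep(0)\to\bar\sigma_0$ uniformly, $g^\ep(0)\to g_0$ in $L^2$. This identifies the initial data.

\emph{Step 2: the momentum equation.} Use the conservative form, in which the convective term is $\partial_i(u_i^\ep\rho^\ep v^\ep)$. We have $\rho^\ep v^\ep=\rho^\ep V^\ep+g^\ep+O(\ep)$. By \eqref{STRONG}, $u_i^\ep\rho^\ep V^\ep\rightharpoonup u_iv/\sigma$. Since $g^\ep$ is a gradient independent of $z$, identity \eqref{DIV} gives
\[
\partial_i(u_i^\ep g^\ep)=d^\ep g^\ep+\nu g^\ep\dz^2\sigma^\ep+V^\ep\cdot\nh g^\ep+\tfrac12\theta^\ep\nh|g^\ep|^2+O(\ep).
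\]
The second and third terms tend weakly to zero, and the fourth tends to $\sigma\nh K$. By \eqref{WAVE},
\[
d^\ep g^\ep=-\ep\dt(q^\ep g^\ep)-\tfrac12\nh(q^\ep)^2+O(\ep).
\]
Gradients of $z$-independent functions vanish against test fields $\varphi$ with $\dvh\bar\varphi=0$. Hence the second equation of \eqref{LIM} holds against all such fields. Its terms other than $\nh\pi$ belong to $L^\infty_tL^2$. So it holds with some $\nh\pi\in L^\infty_t\mathcal G$.

\emph{Step 3: the structure of $K$.} The kernels $g^\ep(x,t)\otimes g^\ep(x',t)$ are bounded, uniformly in $t$, in the Hilbert tensor square of $\mathcal G\cap H^3$. Let $\Gamma(x,x',t)$ be a weak-$*$ limit. For almost every $t$ it is a continuous, symmetric, nonnegative definite kernel. Restriction to the diagonal is a bounded linear map into $L^2(\D)$, so $K(x,t)=\frac12\operatorname{tr}\Gamma(x,x,t)$.

Put $B^\ep=-\nh\dvh(b^\ep\,\cdot\,)$ and $B=-\nh\dvh(\bar\sigma\,\cdot\,)$. By \eqref{WAVE},
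\[
\ep\dt\big(\nh q^\ep\otimes g^\ep-g^\ep\otimes\nh q^\ep\big)=B^\ep g^\ep\otimes g^\ep-g^\ep\otimes B^\ep g^\ep+O(\ep).
\]
Since $(B^\ep-B)g^\ep\to0$ in $L^\infty_tL^2_{\rm loc}$, we obtain $B_x\Gamma=B_{x'}\Gamma$ for almost every $t$.

Fix such a $t$, and give $\mathcal G$ the inner product $\int\bar\sigma g\cdot g'$. Then $B$ is symmetric and positive on $\mathcal G\cap H^2$. The kernel $\Gamma$ defines a compact nonnegative operator with range in $\mathcal G\cap H^3$, and this operator commutes with $B$. Each eigenspace belonging to a positive eigenvalue is thus finite-dimensional and invariant under $B$. Diagonalizing $B$ on these spaces, we get
\[
\Gamma=\sum_jI_j\,e_j\otimes e_j,\qquad Be_j=\omega_j^2e_j,\qquad\omega_j>0,
\]
with orthonormal $e_j$. With $\phi_j=-\omega_j^{-1}\dvh(\bar\sigma e_j)$, the triples $(\omega_j,\phi_j,e_j)$ are modes of $\bar\sigma$. Mercer's theorem gives \eqref{K}.

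\emph{Step 4: the whole plane.} We use the following known fact; see \cite[Section 5]{MS1}, and \cite{KT} for more general coefficients. If $b-1\in H^4(\R^2)$, $\inf b>0$, and
\[
|b-1|\le C|x|^{-1-\delta},\qquad|\nh b|\le C|x|^{-2-\delta}
\]
for some $\delta>0$, then $A_b$ has no eigenfunction in $L^2(\R^2)$.

Since $v$ is bounded, $Ce^{Ct}(1+|x|^2)^{-5/2}$ is a supersolution of $\dt+u\cdot\nabla-\nu\sigma\dz^2$ when $C$ is large. The comparison principle gives $|\sigma-1|\le C(1+|x|)^{-5}$. As $\nabla^2\sigma$ is bounded, interpolation on unit balls gives $|\nabla\sigma|\le C(1+|x|)^{-5/2}$. Hence $\bar\sigma(\cdot,t)$ has no modes, and $K=0$.

It follows that $g^\ep\to0$ in $L^2_tL^2_{\rm loc}$, and by interpolation in $L^2_tH^2_{\rm loc}$. By Proposition \ref{PU}, the limit does not depend on the subsequence.
\end{proof}

\subsection{The closed system}
\begin{proof}[Proof of Theorem \ref{T3}]
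Since $\dt b^\ep$ is bounded in $L^\infty$, there is $T_*>0$ such that $b^\ep(t)\in\mathcal O$ for $t\le T_*$ and small $\ep$. If $J=0$, no such condition is needed, and we take $T_*=T_0$.

We work along a subsequence as in Theorem \ref{T2}. The superscript $\ep$ is omitted in Steps 1--4. Error terms are measured in $L^\infty_tL^2$.

\emph{Step 1: the equations of the modes.} Let $U=(q-|\T^2|^{-1}\int q,\,g)$. On pairs consisting of a function with zero mean and an element of $\mathcal G$, use the inner product
\[
\langle U,U^*\rangle=\int(qq^*+b\,g\cdot g^*),\qquad U^*=(q^*,g^*).
\]
The operator $\mathcal AU=(\dvh(bg),\nh q)$ is skew-symmetric. Its eigenvalues are $\pm i\omega$, where $\omega$ runs over the frequencies of $b$.

From $\theta=\sigma e^{\gamma\ep q}$, \eqref{DIV}, and \eqref{WAVE}, we get
\[
(\dt+u\cdot\nabla)\theta=\theta\big(\nu\dz^2\theta+(1-\gamma)d\big)+O(\ep).
\]
Averaging in $z$, and using \eqref{DIV} again, gives $\dt b=b_1+\mathcal Mg+O(\ep)$, where
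\[
b_1=-\dvh\overline{\theta V}+2\nu\overline{\theta\dz^2\theta},\qquad\mathcal Mg=-\dvh(\overline{\theta^2}g)+(2-\gamma)b\dvh(bg).
\]
Equations \eqref{EQq} and \eqref{SPLIT} take the form
\begin{equation}\label{EQU}
\dt U+\ep^{-1}\mathcal AU=\mathcal F(U)+O(\ep),
\end{equation}
where
\begin{align*}
\langle\mathcal F(U),U^*\rangle={}&-\int q^*(\bar V+bg)\cdot\nh q+\int\theta g^*\cdot L(V+\theta g)\\
&-\int\theta g^*\cdot\Big[\big(\nu\dz^2\theta+(1-\gamma)\dvh(bg)\big)g+(V+\theta g)\cdot\nh g\Big]\\
&-\int g^*\cdot\big[(u_V+u_g)\cdot\nabla V\big]
\end{align*}
and
\[
u_V=(V,\ \nu\dz\theta-\dz^{-1}\dvh V),\qquad u_g=(\theta g,\ -\dz^{-1}\dvh(\theta g)).
\]
Thus $\mathcal F$ is a polynomial of degree two in $U$, with coefficients determined by $\theta$ and $V$.

Let $(\omega_j,\phi_j,e_j)$, $1\le j\le J$, be the modes of $b(t)$. Decompose orthogonally
\[
U=U^\circ+U',\qquad U^\circ=(q^\circ,g^\circ)=\sum_jU_j,\qquad U_j=(\alpha_j\phi_j,\beta_je_j),
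\]
and write $U'=(q',g')$. By assumption, $U'(0)\to0$. Put $R=\sum_j(\alpha_j\dt\phi_j,\beta_j\dt e_j)$, which is bounded by \eqref{LIP}. We have $\mathcal AU_j=\omega_j(-\beta_j\phi_j,\alpha_je_j)$. Differentiating the orthogonality relations shows that the components of $\dt U'$ along the modes are $O(\|U'\|)$. Therefore
\begin{equation}\label{AB}
\begin{aligned}
\dot\alpha_j-\ep^{-1}\omega_j\beta_j&=\langle\mathcal F(U)-R,(\phi_j,0)\rangle+O(\|U'\|+\ep),\\
\dot\beta_j+\ep^{-1}\omega_j\alpha_j&=\langle\mathcal F(U)-R,(0,e_j)\rangle+O(\|U'\|+\ep).
\end{aligned}
\end{equation}
The remainder satisfies $\ep\dt U'+\mathcal AU'=O(\ep)$ and
\begin{equation}\label{REM}
\frac12\frac d{dt}\langle U',U'\rangle=\langle\mathcal F(U)-R,U'\rangle+\frac12\int\dt b\,|g'|^2+O(\ep).
\end{equation}

\emph{Step 2: oscillating products.} Let $\zeta_j=\alpha_j+i\beta_j$, and let $M$ be a monomial in the $\zeta_j$ and their complex conjugates. By \eqref{AB}, $\ep\dot M=-i\varpi M+O(\ep)$, where $\varpi$ is the corresponding signed sum of frequencies. The function $\varpi$ converges uniformly as $\ep\to0$. So $M\overset*\rightharpoonup0$ whenever $\varpi$ stays away from zero.

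By hypothesis, this covers all monomials of degree one, two, or three, except the $|\zeta_j|^2$. The functions $\frac12|\zeta_j|^2$ are uniformly Lipschitz in time. We may assume that they converge uniformly to limits $I_j$, with $I_j(0)=I_j^0$. Hence
\begin{equation}\label{AVG}
\alpha_j^2\overset*\rightharpoonup I_j,\qquad\beta_j^2\overset*\rightharpoonup I_j,
\end{equation}
and every other monomial in $(\alpha,\beta)$ of degree one, two, or three tends weakly to zero.

If $M$ has degree at most two, we also have
\[
\ep\dt(MU')+(\mathcal A+i\varpi)MU'=O(\ep).
\]
For almost every $t$, a weak limit of $MU'$ therefore lies in the kernel of the limiting operator $\mathcal A+i\varpi$. It is also orthogonal to the $J$ modes. Now $|\varpi|$ is either one of the simple frequencies $\omega_j$ or not a frequency at all. So this limit is zero:
\begin{equation}\label{MU}
MU'\overset*\rightharpoonup0\quad\text{in }L^\infty_tL^2,\qquad\deg M\le2.
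\end{equation}

\emph{Step 3: no other mode is excited.} Let $R^\circ$ be obtained from $R$ by differentiating the modes in the direction $b_1+\mathcal Mg^\circ$ instead of $\dt b$. By \eqref{LIP}, $\|R-R^\circ\|\le C(\|g'\|_1+\ep)$.

Consider $\langle\mathcal F(U)-\mathcal F(U^\circ),U'\rangle$. Its viscous part is
\[
\int\theta g'\cdot L(\theta g')\le-c\|\nabla g'\|^2+C\|g'\|^2.
\]
The only term containing $\nh q'$ is $-\int q'(\bar V+bg)\cdot\nh q'=\frac12\int d\,(q')^2$. Since $\dz^2\theta$ is bounded and $\theta,V,U,U^\circ$ are bounded in $W^{1,\infty}$, the other terms are at most $C\|U'\|(\|U'\|+\|\nabla g'\|)$. Thus \eqref{REM} gives
\[
\frac d{dt}\langle U',U'\rangle\le C\langle U',U'\rangle+2\langle\mathcal F(U^\circ)-R^\circ,U'\rangle+C\ep.
\]

The expression $\mathcal F(U^\circ)-R^\circ$ is a polynomial of degree at most two in $(\alpha,\beta)$. Its coefficients converge in $C_tL^2$. This follows from \eqref{STRONG} and from the convergence of the $\phi_j$, which holds in $C_tH^4$ by interpolation. By \eqref{MU}, the integral of the middle term over $(0,t)$ tends to zero. The convergence is uniform in $t$, since the integrand is bounded. Gr\"onwall's inequality now gives $U'\to0$ in $C_tL^2$, and hence in $C_tH^2$.

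\emph{Step 4: the amplitudes.} By \eqref{AB} and Step 3,
\[
\frac d{dt}\frac{|\zeta_j|^2}2=\langle\mathcal F(U^\circ)-R^\circ,U_j\rangle+o(1).
\]
The bracket is a polynomial of degree at most three with uniformly convergent coefficients. Each of its terms contains $\alpha_j$ or $\beta_j$. By Step 2, only $\alpha_j^2$ and $\beta_j^2$ contribute in the limit.

Drop the index $j$, and let $\delta\phi,\delta e$ be the derivatives of the mode in the direction $b_1$. The coefficient of $\alpha^2$ is $-\int\phi\,\bar V\cdot\nh\phi-\int\phi\,\delta\phi=0$. The coefficient of $\beta^2$ is
\begin{multline*}
\int\theta e\cdot L(\theta e)-\int\Big(\nu\theta\dz^2\theta\,|e|^2+\frac12\theta V\cdot\nh|e|^2\Big)\\
-\int b\,e\cdot\delta e-\int e\cdot(u_e\cdot\nabla V).
\end{multline*}
The normalization $\int b|e|^2=1$ gives $-\int b\,e\cdot\delta e=\frac12\int b_1|e|^2$. By the definition of $b_1$, this cancels the second integral. Since $\dv u_e=\dvh(be)=-\omega\phi$, the last term equals
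\[
-\int\phi\,\nh\phi\cdot\bar V+\int\theta(e\cdot\nh e)\cdot V=\frac12\int\theta V\cdot\nh|e|^2.
\]
Letting $\ep\to0$, we obtain \eqref{AMP}.

Finally, $g^\ep-\sum_j\beta_j^\ep e_j\to0$ in $C_tH^2$, where the $e_j$ now belong to $\bar\sigma$. This gives the expansion of $v^\ep$. Together with Step 2, it also gives \eqref{K} with $1\le j\le J$. By Proposition \ref{PU}, the whole family converges.
\end{proof}

\subsection{Failure of the formal limit}
\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that a limit also solves the formal system on $(0,t_1)$. Subtracting the two momentum equations shows that $\sigma\nh K$ is independent of $z$. By continuity and compactness, there is $t_2\in(0,t_1)$ such that $\sigma(x,\cdot,t)$ is non-constant for all $x$ and all $t\le t_2$. Hence
\begin{equation}\label{FLAT}
\nh K=0\quad\text{for almost every }t\in(0,t_2).
\end{equation}

In case (i), uniqueness shows that the symmetry persists. So $g^\ep$ is odd in $x$, and $K(0,t)=0$. By \eqref{FLAT}, $K=0$ on $(0,t_2)$, that is, $g^\ep\to0$ in $L^2(0,t_2;L^2)$. From \eqref{WAVE},
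\[
\ep\frac d{dt}\int g^\ep\cdot\nh q^\ep=-\|\nh q^\ep\|^2+\int g^\ep\cdot B^\ep g^\ep+O(\ep).
\]
So $\nh q^\ep\to0$ in the same space, and $\langle U^\ep,U^\ep\rangle\to0$ in $L^1(0,t_2)$. On the other hand, by \eqref{EQU} this function is uniformly Lipschitz in time. Its initial value has a positive limit, because the data are ill-prepared. This is a contradiction.

In case (ii), let $\eta\in(0,1)$. Choose finitely many excited modes so that the remaining $I_j^0$ have sum at most $\eta^2$. The chosen modes stay simple for a short time, so Step 1 of the preceding proof applies to them. The limits $\beta_j^\ep\beta_k^\ep\overset*\rightharpoonup\delta_{jk}I_j$ also hold, since they use only that the frequencies are positive and distinct.

By \eqref{AB} and \eqref{REM}, the functions $|\zeta_j|^2$ and $\langle U',U'\rangle$ are Lipschitz in time, uniformly in $\ep$. It follows that
\[
\|K(\cdot,t)-K_0\|_{L^1}\le C\eta
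\]
for almost every sufficiently small $t$, with $C$ independent of $\eta$. By \eqref{FLAT}, $K_0$ is a limit of constants in $L^1$. This contradicts (ii).
\end{proof}

\section{Appendix: local existence for fixed Mach number}

\begin{proof}[Proof of Proposition \ref{PLOC}]
We use the hierarchy of \cite{KLLT}, in which $(v,q)$ has one more derivative than $a$. For $m\ge4$, put $E_m=\|a-1\|_m^2+\|(v,q)\|_{m+1}^2$. In this proof, $C$ depends on $\ep$, $m$, and bounds for $E_4$ and $1/a$. The constants $c_*,C_*$ depend only on $m$ and the supremum norms of $a,1/a,q,\nabla v$. All constants may depend on the physical coefficients.

By \eqref{EQw} and \eqref{PROD}, $\|\nabla u\|_{L^\infty}\le C$ and $\|w\|_m\le C_*\|\dz a\|_m+CE_m^{1/2}$. For $|\alpha|\le m$, test the $\partial^\alpha$ derivatives of \eqref{EQa}, \eqref{EQv}, \eqref{EQq} with $\partial^\alpha(a-1)$, $(1-\Delta)\partial^\alpha v$, $(1-\Delta)\partial^\alpha q$, respectively. With the corresponding equivalent Sobolev norms, \eqref{COM} and Proposition \ref{PG} give
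\begin{align*}
\frac d{dt}\|a-1\|_m^2+c_*\|\dz a\|_m^2&\le CE_m,\\
\frac d{dt}\|v\|_{m+1}^2+c_*\|v\|_{m+2}^2&\le CE_m+C_*\|\dz a\|_m^2,\\
\frac d{dt}\|q\|_{m+1}^2&\le CE_m+CE_m^{1/2}\|v\|_{m+2}.
\end{align*}
Multiply the first inequality by $1+C_*/c_*$, add the other two, and integrate. This yields $E_m(t)\le C_*E_m(0)e^{Ct}$.

The multipliers have constant coefficients. So the same estimates hold for the Friedrichs approximations, in which the data and the three equations are projected onto frequencies at most $n$. These are ordinary differential equations in $L^2$. They preserve the parity in $z$ and the condition $\dz q=0$.

The time derivatives of $a,q,\nabla v$ are bounded by $C$ in $H^2$. For a short time, therefore, $a$ stays bounded below and $c_*,C_*$ are controlled by the initial data. The case $m=4$ gives a lifespan independent of $n$, which depends only on $\ep$ and on bounds for $E_4(0)$ and $1/a(0)$. On this interval all the $E_m$ are bounded uniformly in $n$. The Arzel\`a--Ascoli theorem produces a smooth solution, and the dependence of the lifespan on the data gives the continuation criterion.

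The difference of two smooth solutions satisfies the same three inequalities with $m=0$, with constants depending on both solutions. This proves uniqueness.
\end{proof}

\end{document}
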